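\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
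\renewcommand{\Pr}{\mathsf{Pr}}
\newcommand{\PrSp}{\mathsf{PrSp}}
\newcommand{\Rex}{\mathsf{Rex}}
\newcommand{\Ani}{\mathsf{Ani}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{Higher presentable categories, adjoints, and cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Aoki showed that a presentable \((\infty,3)\)-category may lack limits
  and that iterated mapping objects
  of presentable \((\infty,n)\)-categories need not be presentable.
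  We determine the range of dimensions in which the classical theory survives.
  For every~\(n\),
  the mapping \((\infty,1)\)-categories
  of a presentable \((\infty,n)\)-category are presentable.
  Its mapping \((\infty,2)\)-categories have limits,
  and the natural functors between them have right adjoints.
  Neither bound can be raised.

  These mapping categories, limits, and adjoints
  can be computed using any uncountable cutoff cardinal
  over which the input is defined.
  In all dimensions,
  raising an uncountable cutoff is conservative
  and satisfies a L\"owenheim--Skolem principle.
  The same results hold for presentable categorical spectra.
  We prove them by spreading out arbitrary objects
  to families of small objects over a closed unbounded set.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

We omit ``\(\infty\)'' from the terminology,
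so that an \(n\)-category is an \((\infty,n)\)-category
and a category is an \((\infty,1)\)-category.

Presentable categories are convenient for three reasons:
They are locally small,
they satisfy the adjoint functor theorem,
and the regular cardinal in their definition
can be raised at will and then forgotten.
One wants the same from
the presentable \(n\)-categories of Stefanich~\cite{Stefanich}.
Aoki~\cite{Aoki} described these in terms of a cutoff.
Starting from the category \(\Pr^{\kappa}\)
of \(\kappa\)-compactly generated categories,
he set
\[
  0\Pr^{\kappa}=\Ani,\qquad
  (n+1)\Pr^{\kappa}=\Mod_{n\Pr^{\kappa}}(\Pr^{\kappa}),\qquad
  \PrSp^{\kappa}=\varinjlim_{n}\CAlg(n\Pr^{\kappa}),
\]
where the last colimit is formed in \(\Pr^{\kappa}\).
Passing to the colimit over~\(\kappa\) gives
the category \(n\Pr\) of presentable \(n\)-categories
and the category \(\PrSp\) of presentable categorical spectra.
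Such spectra, also known as Stefanich rings,
are the basic objects
in the geometry of Scholze--Stefanich~\cite{Scholze}.
The following is proven in~\cite[Sections~3 and~4]{Aoki}:

\begin{theorem}[Aoki]\label{aoki}
  Presentable \(2\)-categories have limits and presentable mapping categories,
  and their morphisms have right adjoints.
  However, the presentable \(3\)-category \(2\Pr\) lacks a pullback,
  and taking \(\Hom\) twice in a presentable \(4\)-category
  can produce a nonpresentable \(2\)-category.
\end{theorem}

This leaves open whether anything remains true for \(n\geq3\).
Raising the cutoff is a base change,
which adjoins new cells and imposes new relations.
It could conceivably kill a nonzero \(n\)-category.
It could also keep adding cells of top dimension,
so that a presentable \(n\)-category
would not even be locally small.
To our knowledge, neither possibility has been ruled out.
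We rule out both,
and we show that the positive half of Theorem~\ref{aoki}
holds inside every presentable \(n\)-category.

\begin{definition}\label{mapping}
  The \emph{mapping \(k\)-categories}
  of a presentable \(n\)-category~\(\cC\)
  are defined for \(1\leq k\leq n\) by descending recursion.
  For \(k=n\), we take \(\cC\) itself.
  For \(k<n\), we take \(\Hom_{\cH}(a,b)\),
  where \(a\) and~\(b\) are objects
  of a mapping \((k+1)\)-category~\(\cH\).
  For a presentable categorical spectrum~\(A\),
  we start the recursion from each component~\(A_{n}\).
  The \emph{structure functors} are the following:
  \begin{itemize}
    \item
      morphisms of \(n\Pr\) and components of morphisms of \(\PrSp\);
    \item
      the functors \(\Hom_{\cH}(a,b)\to\Hom_{\cH}(a',b')\)
      given by morphisms \(a'\to a\) and \(b\to b'\);
    \item
      the functors \(\Hom_{\cH}(a,b)\to\Hom_{\cH'}(fa,fb)\)
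      given by a structure functor \(f\colon\cH\to\cH'\).
  \end{itemize}
\end{definition}

We say that a mapping \(k\)-category~\(\cH\) or a structure functor
is \emph{defined over~\(\kappa\)}
if we start from data in \(n\Pr^{\kappa}\) or \(\PrSp^{\kappa}\)
and use only \(\kappa\)-compact objects, and morphisms between them,
in the recursion.
This can be arranged for all large~\(\kappa\).
For \(\lambda\geq\kappa\),
the same recipe then produces \(\cH(\lambda)\in k\Pr^{\lambda}\),
and the underlying category of~\(\cH\)
is \(\varinjlim_{\lambda}\cH(\lambda)\);
see Section~\ref{ss:tower}.
Limits and adjoints always refer to underlying categories.
In the next three theorems,
\(\kappa\) is an uncountable regular cardinal
and the ambient dimension~\(n\) is arbitrary.

\begin{Theorem}\label{one}
  Every mapping \(1\)-category~\(\cH\)
  of a presentable \(n\)-category
  or of a presentable categorical spectrum is presentable.
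  More precisely,
  if it is defined over~\(\kappa\),
  then \(\cH(\kappa)\to\cH\) is an equivalence.
\end{Theorem}

\begin{Theorem}\label{two}
  Every mapping \(2\)-category~\(\cH\)
  of a presentable \(n\)-category
  or of a presentable categorical spectrum has small limits.
  Every structure functor between mapping \(2\)-categories
  has a right adjoint.
  If the data are defined over~\(\kappa\),
  then \(\cH(\kappa)\to\cH\) preserves \(\kappa\)-small limits
  and commutes with these right adjoints.
\end{Theorem}

\begin{remark}
  Both theorems are optimal.
  By Theorem~\ref{aoki},
  a mapping \(2\)-category need not be presentable,
  and a mapping \(3\)-category need not have limits.
  In particular,
  Theorem~\ref{two} cannot be obtained
  by applying Aoki's adjoint functor theorem to~\(\cH\).
\end{remark}

\begin{example}
  For \(A\in\PrSp^{\kappa}\),
  Theorem~\ref{one} says that the symmetric monoidal category~\(A_{1}\),
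  and hence the algebra \(A_{0}=\End_{A_{1}}(\unit)\),
  does not change when we raise~\(\kappa\).
  Therefore, \(\CAlg(\Pr)\to\PrSp\) has a right adjoint.
  Geometrically,
  \(A_{1}\) consists of quasicoherent sheaves
  and \(A_{2}\) of sheaves of categories.
  Theorem~\ref{two} says that the latter
  can be pushed forward along any morphism without a cutoff.
\end{example}

\begin{example}
  Let \(\cC\) and~\(\cD\) be presentable \(2\)-categories.
  Theorem~\ref{two} applied to \(2\Pr\) shows that
  the \(2\)-category of morphisms from~\(\cC\) to~\(\cD\) has limits.
  The limit in large categories of any small diagram in \(2\Pr\)
  also has limits; see Corollary~\ref{limlim}.
\end{example}

Above dimension two,
raising the cutoff does not preserve limits
\cite[Proposition~4.16]{Aoki}.
We prove that it still reflects them:

\begin{Theorem}\label{reflect}
  Let \(\cH\) be a mapping \(k\)-category defined over~\(\kappa\),
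  where \(k\) is arbitrary,
  or let \(\cH=\PrSp\) and \(\cH(\kappa)=\PrSp^{\kappa}\).
  \begin{enumerate}
    \item
      The functor \(\cH(\kappa)\to\cH\) is conservative
      and reflects \(\kappa\)-small limits.
    \item
      Consider a commutative square
      \[
        \begin{tikzcd}
          a\ar[r]\ar[d]&x\ar[d]\\
          b\ar[r]\ar[ur,dashed]&y
        \end{tikzcd}
      \]
      in \(\cH(\kappa)\), where \(a\) and~\(b\) are \(\kappa\)-compact.
      If it has a filler in~\(\cH\), it has one in \(\cH(\kappa)\).
  \end{enumerate}
  In particular, these hold for \(n\Pr^{\kappa}\to n\Pr\) for every~\(n\).
\end{Theorem}

Part~(2) is a L\"owenheim--Skolem theorem:
Large auxiliary objects can be eliminated
from the solution of a small problem.
For instance,
the Picard group of \(n\Pr^{\kappa}\) injects into that of \(n\Pr\)
(Corollary~\ref{pic}).
We also obtain a necessary and sufficient condition
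for a limit or a right adjoint to exist in any dimension
(Corollary~\ref{criterion}).
Uncountability cannot be dropped:

\begin{Theorem}\label{countable}
  For every \(n\geq2\),
  some nonzero object of \(n\Pr^{\aleph_{0}}\)
  becomes zero in \(n\Pr^{\aleph_{1}}\).
  The same happens for categorical spectra.
\end{Theorem}

We now describe the method.
A set~\(\mu\) is the union of its \(\kappa\)-small subsets,
and an object of a \(\kappa\)-compactly generated category
is similarly a colimit of \(\kappa\)-compact objects.
For a morphism of \(\cC(\lambda)\), let alone a higher cell,
no such presentation is available.
Instead, we exhibit all cells simultaneously
as generic fibers of families
parametrized by \(\kappa\)-small subsets of~\(\mu\),
whose other fibers come from \(\cC(\kappa)\).
A given family is only defined on a closed unbounded set,
so we work with germs.
The main point is that germs admit \(\mu\)-indexed coproducts in every dimension,
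because closed unbounded sets are stable under diagonal intersections.
We also show that
being \(\lambda\)-compactly generated
is a property of a \(\kappa\)-compactly generated \(n\)-category
that can be verified using such coproducts.
The families then come from the universal property of \(\cC(\lambda)\).
No large cardinal is involved.

\begin{remark}
  The closest earlier work is~\cite[Section~3]{Aoki},
  which treats presentable \(2\)-categories
  by means of enriched \(\Ind\)-categories.
  That argument rests on the fact
  that \(\Pr^{\kappa}\to\Pr^{\lambda}\) preserves \(\kappa\)-small limits,
  whose analog is false one dimension higher.

  Our set-theoretic tools are classical.
  The filter we use is due to Jech~\cite{Jech} and Kueker~\cite{Kueker},
  and approximating a structure by almost all of its small substructures
  is Kueker's idea;
  see~\cite{Cox} for a recent use of related ideas in accessible categories.
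  Proposition~\ref{germ} is modeled on the fact
  that the ultrapower by a normal fine measure
  is closed under long sequences~\cite{SRK}.
  Theorem~\ref{reflect}\,(2) is an analog
  of L\'evy's absoluteness theorem~\cite{Levy}
  and of purity in the sense of~\cite{AR}.
\end{remark}

\subsection*{Organization}

Section~\ref{s:change} concerns the right adjoint to raising the cutoff.
Section~\ref{s:spread} constructs the families.
We deduce Theorems~\ref{one} and~\ref{two} in Section~\ref{s:low}
and prove Theorems~\ref{reflect} and~\ref{countable} in Section~\ref{s:high}.

\subsection*{Conventions}

Outside Section~\ref{ss:countable},
\(\kappa\leq\lambda\) are uncountable regular cardinals and \(n\geq1\).
The \(\kappa\)-compact objects of~\(\cC\) span~\(\cC_{\kappa}\).
We write \(\Rex^{\kappa}\) for the category of
small categories with \(\kappa\)-small colimits
and functors preserving them.
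A map of categories or operads is a \emph{monomorphism}
if it is so on the animas of objects and of (multi)morphisms.
Such a map is conservative,
and factoring through it is a property.

\section{Changing the cardinal}\label{s:change}

We fix notation in Sections~\ref{ss:rec} and~\ref{ss:tower}.
In Section~\ref{ss:recog},
we identify \(n\Pr^{\lambda}\) with a subcategory of \(n\Pr^{\kappa}\).

\subsection{Recollections}\label{ss:rec}

We use the following facts from~\cite[Section~2.1]{Aoki}.
The category \(n\Pr^{\kappa}\) belongs to \(\CAlg(\Pr^{\kappa})\).
Taking \(\kappa\)-compact objects
identifies \(\Pr^{\kappa}\) with \(\Rex^{\kappa}\).
For \(\cC\in n\Pr^{\kappa}\), we put \(\abs{\cC}=\cC_{\kappa}\).
The resulting functor \(n\Pr^{\kappa}\to\Cat\)
preserves limits and \(\kappa\)-filtered colimits.
The change of cardinal
\[
  F\colon n\Pr^{\kappa}\to n\Pr^{\lambda},\qquad
  \cC\mapsto\cC(\lambda)=(n-1)\Pr^{\lambda}\otimes_{(n-1)\Pr^{\kappa}}\cC,
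\]
is a morphism in \(\CAlg(\Pr^{\lambda})\).
Its right adjoint~\(G\) regards \(\abs{\cD}=\cD_{\lambda}\)
as a module over \(((n-1)\Pr^{\kappa})_{\kappa}\) in \(\Rex^{\kappa}\).
Thus \(\abs{G\cD}=\abs{\cD}\).

The category \(\PrSp^{\kappa}\) is \(\kappa\)-compactly generated.
Its objects are sequences of algebras \(A_{n}\in\CAlg(n\Pr^{\kappa})\)
with equivalences \(A_{n}\simeq\End_{A_{n+1}}(\unit)\).
It contains each \(\CAlg(n\Pr^{\kappa})\) as a full subcategory,
the higher components being iterated module categories.
We again have an adjunction \(F\dashv G\)
between \(\PrSp^{\kappa}\) and \(\PrSp^{\lambda}\).
Limits, \(\kappa\)-filtered colimits, and~\(G\)
are computed componentwise.

For \(\cC\in(n+1)\Pr^{\kappa}\) and \(a,b\in\cC\),
the object \(\Hom_{\cC}(a,b)\in n\Pr^{\kappa}\)
represents \(V\mapsto\Map_{\cC}(V\otimes a,b)\).

\begin{lemma}\label{hom}
  For \(a,b\in\abs{\cC}\),
  the formation of \(\Hom_{\cC}(a,b)\)
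  commutes with limits and \(\kappa\)-filtered colimits in~\(\cC\),
  and with~\(G\).
\end{lemma}

\begin{proof}
  It suffices to test this against \(\kappa\)-compact~\(V\).
  Then \(\Map(V,-)\) commutes with limits and \(\kappa\)-filtered colimits.
  So does \(\Map_{\cC}(V\otimes a,b)\),
  being a mapping anima of~\(\abs{\cC}\).
  For the last claim, both sides represent
  \(V\mapsto\Map_{\cD}(FV\otimes a,b)\).
\end{proof}

\subsection{Mapping categories}\label{ss:tower}

A \emph{tower} of \(k\)-categories consists of
objects \(\cH(\lambda)\in k\Pr^{\lambda}\) for all regular \(\lambda\geq\kappa\)
and coherent morphisms \(F\cH(\lambda)\to\cH(\lambda')\)
for \(\lambda\leq\lambda'\).
Its underlying category is
\[
  \varinjlim_{\lambda}\cH(\lambda)\simeq\varinjlim_{\lambda}\abs{\cH(\lambda)}.
\]
An object \(\cC\in n\Pr^{\kappa}\) gives the tower \(\cC(\lambda)\).
An object \(A\in\PrSp^{\kappa}\) gives the towers \(A(\lambda)_{n}\),
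which we call the components of its image in \(\PrSp\).
For a tower~\(\cH\) of \((k+1)\)-categories
and \(a,b\in\abs{\cH(\kappa)}\),
we let \(\Hom_{\cH}(a,b)\) be the tower \(\Hom_{\cH(\lambda)}(a,b)\).
This is the meaning of Definition~\ref{mapping}.

\begin{remark}
  As an ind-object of \(k\Pr\),
  the tower \(\Hom_{\cH}(a,b)\) represents
  \[
    V\mapsto\varinjlim_{\lambda}\Map_{\cH(\lambda)}(V(\lambda)\otimes a,b)
    \simeq\Map_{\cH}(V\otimes a,b).
  \]
  Under the comparison of~\cite[Section~2.3]{Aoki},
  it is therefore the possibly nonpresentable \(\Hom\)
  considered in~\cite[Remark~1.1.3]{Stefanich}.
\end{remark}

\subsection{A recognition principle}\label{ss:recog}

The functor~\(G\) is lax symmetric monoidal,
i.e., a map of operads.

\begin{proposition}\label{subop}
  The functor \(G\colon n\Pr^{\lambda}\to n\Pr^{\kappa}\)
  is a monomorphism of operads.
  \begin{enumerate}
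    \item
      A multimorphism between objects in its image lies in its image
      if and only if the functor
      \(\abs{\cC_{1}}\times\dots\times\abs{\cC_{r}}\to\abs{\cD}\)
      preserves \(\lambda\)-small colimits in each variable.
    \item
      Let \(R\in\CAlg(n\Pr^{\lambda})\) and let \(\cM\) be a \(GR\)-module.
      If \(\abs{\cM}\) has \(\lambda\)-small colimits
      and \(\abs{R}\times\abs{\cM}\to\abs{\cM}\)
      preserves them in each variable,
      then \(\cM\) lies in the image.
  \end{enumerate}
\end{proposition}

The inductive step uses the following:

\begin{lemma}\label{epi}
  Let \(F\colon\cV\to\cW\) be a morphism in \(\CAlg(\Pr^{\lambda})\)
  whose right adjoint~\(G\) is a monomorphism of operads.
  Then \(\cW\otimes_{\cV}\cW\simeq\cW\).
  Moreover,
  a morphism \(H\colon\cV\to\cB\) in \(\CAlg(\Pr^{\lambda})\)
  factors through~\(F\) in \(\CAlg(\Pr^{\lambda})\)
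  if the restriction of its right adjoint to~\(\cB_{\lambda}\)
  factors through~\(G\) as a map of operads.
\end{lemma}

\begin{proof}
  By~\cite{HHLN},
  passing to adjoints identifies
  oplax symmetric monoidal left adjoints
  with lax symmetric monoidal right adjoints,
  compatibly with composition.
  Hence \(F\) is an epimorphism in \(\CAlg(\Pr)\),
  which is the first claim.

  A lax symmetric monoidal functor
  from~\(\cB_{\lambda}\) to~\(\cV\) or~\(\cW\)
  extends uniquely to one on \(\cB=\Ind_{\lambda}(\cB_{\lambda})\)
  that preserves \(\lambda\)-filtered colimits.
  Both \(G\) and the right adjoint~\(H^{R}\) preserve such colimits,
  so we get a lax symmetric monoidal \(K\colon\cB\to\cW\)
  that preserves them and satisfies \(GK\simeq H^{R}\).
  As \(G\) is conservative and preserves limits,
  \(K\) preserves limits.
  Its left adjoint~\(K^{L}\) preserves \(\lambda\)-compact objects,
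  is oplax symmetric monoidal,
  and satisfies \(K^{L}F\simeq H\).
  Its structure maps are thus invertible on the image of~\(F\).
  This image generates~\(\cW\) under colimits because \(G\) is conservative.
  Therefore, \(K^{L}\) is symmetric monoidal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{subop}]
  Put \(\cV=(n-1)\Pr^{\kappa}\) and \(\cW=(n-1)\Pr^{\lambda}\).
  Then \(G\) is the composite
  \[
    \Mod_{\cW}(\Pr^{\lambda})\to\Mod_{\cV}(\Pr^{\lambda})\to\Mod_{\cV}(\Pr^{\kappa}).
  \]
  We have \(\cW\otimes_{\cV}\cW\simeq\cW\),
  trivially for \(n=1\) and by induction and Lemma~\ref{epi} for \(n>1\).
  So the first arrow is a fully faithful map of operads.

  We turn to the second arrow.
  By construction~\cite[Section~4.8.1]{HA},
  \(\Rex^{\lambda}\) is the suboperad of \(\Rex^{\kappa}\)
  given by the categories with \(\lambda\)-small colimits
  and the functors preserving them in each variable.
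  For \(\cA\in\Rex^{\lambda}\),
  an action of~\(\cV\) on \(\Ind_{\lambda}(\cA)\) in \(\Pr^{\lambda}\)
  is a monoidal functor \(\cV_{\kappa}\to\Fun(\cA,\cA)\)
  that preserves \(\kappa\)-small colimits
  and lands in the full subcategory
  of functors preserving \(\lambda\)-small colimits.
  Hence the second arrow is a monomorphism on objects.
  By the bar resolution,
  the animas of multimorphisms on both sides
  are totalizations of animas of functors of the form
  \[
    (\cV_{\kappa})^{p}\times\cA_{1}\times\dots\times\cA_{r}\to\cA.
  \]
  The two sides differ only in whether these functors
  have to preserve \(\lambda\)-small colimits in the variables~\(\cA_{j}\).
  For a point of the totalization,
  this can be checked in cosimplicial degree~\(0\).
  This proves that \(G\) is a monomorphism satisfying~(1).

  In~(2), the assumption says that
  \(\abs{\cM}\) is an \(\abs{R}\)-module in \(\Rex^{\lambda}\).
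  We restrict scalars along \(\cW_{\lambda}\to\abs{R}\).
\end{proof}

Applying \(\CAlg\) and taking the limit over~\(n\),
we see that \(G\colon\PrSp^{\lambda}\to\PrSp^{\kappa}\)
is also a monomorphism,
whose image is detected componentwise.

\begin{proposition}\label{recog}
  Let \(A\in\PrSp^{\kappa}\).
  Suppose that for every \(n\geq1\), the functor
  \[
    \abs{A_{n+1}}\to\Cat,\qquad x\mapsto\abs{\Hom(\unit,x)},
  \]
  factors through \(\Rex^{\lambda}\).
  Then \(A\) lies in the image of~\(G\).
\end{proposition}

\begin{proof}
  Consider the lax symmetric monoidal functor
  \(\Phi=\Hom(\unit,-)\colon\abs{A_{n+1}}\to n\Pr^{\kappa}\).
  An object of \(\abs{\Phi(y)}\) is a morphism \(u\colon\unit\to y\),
  and pairing with it is the functor
  \(\Phi(x\otimes u)\colon\Phi(x)\to\Phi(x\otimes y)\).
  Hence \(\Phi\) carries multimorphisms
  to functors preserving \(\lambda\)-small colimits in each variable.
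  In particular,
  \(\abs{A_{n}}=\abs{\Phi(\unit)}\) belongs to \(\CAlg(\Rex^{\lambda})\)
  for every \(n\geq1\).

  We show by induction that \(A_{n}\) comes from \(\CAlg(n\Pr^{\lambda})\).
  We have just seen this for \(n=1\).
  Assume it for~\(n\).
  Each \(\Phi(x)\) is an \(A_{n}\)-module,
  so \(\Phi\) factors through~\(G\) as a map of operads
  by Proposition~\ref{subop}.
  But \(\Phi\) is the restriction of the right adjoint
  of the structure morphism
  \(n\Pr^{\kappa}\to\Ind_{\lambda}\abs{A_{n+1}}\).
  By Lemma~\ref{epi},
  this morphism factors through \(n\Pr^{\lambda}\),
  which is the claim for \(n+1\).
\end{proof}

\section{Spreading out}\label{s:spread}

We study families over a poset in Section~\ref{ss:poset}
and their germs in Section~\ref{ss:germ}.
In Section~\ref{ss:split},
we use them to spread out every mapping category.
We let \(\X\) stand for either \(n\Pr\) or \(\PrSp\).

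\subsection{Families over a poset}\label{ss:poset}

For a \(\kappa\)-small poset~\(P\),
let \(O(P)=O^{\kappa}(P)\in\PrSp^{\kappa}\) be given by
\[
  O(P)_{1}=\Fun(P,\Ani),\qquad
  O(P)_{n+1}=\Mod_{O(P)_{n}}(n\Pr^{\kappa}),
\]
where \(\Fun(P,\Ani)\) carries the cartesian structure.
For \(\cC\in n\Pr^{\kappa}\), we put \(\cC[P]=\cC\otimes O(P)_{n}\).
For \(A\in\PrSp^{\kappa}\),
we let \(A[P]\) be the coproduct of~\(A\) and \(O(P)\).
These constructions commute with~\(F\).
For \(n\geq2\), we have \(\cC[P]\simeq\Mod_{O(P)_{n-1}}(\cC)\)
by~\cite[Theorem~4.8.4.6]{HA}.
For \(n=1\), we have \(\cC[P]\simeq\Fun(P,\cC)\) and
\begin{equation}\label{e:pointwise}
  \abs{\cC[P]}\simeq\Fun(P,\abs{\cC}).
\end{equation}
Indeed, pointwise \(\kappa\)-compact diagrams are \(\kappa\)-compact
by~\cite[Proposition~5.3.4.13]{HTT},
and the standard generators are of this kind.

\begin{lemma}\label{const}
  The object \(O(P)_{n}\) is dualizable in \(n\Pr^{\kappa}\).
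  For \(\cC\in(n+1)\Pr^{\kappa}\) and \(a,b\in\cC\),
  the canonical morphism
  \(\Hom_{\cC}(a,b)[P]\to\Hom_{\cC[P]}(a,b)\) is an equivalence.
  For \(A\in\PrSp^{\kappa}\), we have \(A[P]_{n}\simeq A_{n}[P]\).
\end{lemma}

\begin{proof}
  The dual of \(\Fun(P,\Ani)\) in \(\Pr\) is \(\Fun(P^{\mathrm{op}},\Ani)\),
  and the duality data lie in \(\Pr^{\kappa}\) by~\eqref{e:pointwise}.
  Suppose that \(B=O(P)_{n}\) is dualizable,
  and hence \(\kappa\)-compact, in \(\cV=n\Pr^{\kappa}\).
  The module \(\Mod_{B}(\cV)\) is self-dual in \(\Mod_{\cV}(\Pr)\)
  by~\cite[Remark~4.8.4.8]{HA}.
  The evaluation carries the free bimodule on~\(V\) to \(B\otimes V\).
  The coevaluation selects the bimodule~\(B\),
  which is the geometric realization of the free bimodules on \(B^{\otimes p}\).
  As \(\kappa\) is uncountable,
  both preserve \(\kappa\)-compact objects.
  This proves the first claim by induction.

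  The morphism in the second claim is
  \(B\otimes\Hom_{\cC}(a,b)\to\Hom_{\cC}(a,B\otimes b)\),
  which is invertible by dualizability.
  In particular,
  the componentwise coproducts \(A_{n}[P]\) for \(n\geq1\)
  form a categorical spectrum,
  which must then be the coproduct.
\end{proof}

An \emph{open idempotent} of \(B\in\CAlg(\Pr)\)
is a morphism \(e\to\unit\) that becomes invertible upon tensoring with~\(e\).
Open idempotents form a poset.
For a \(B\)-module~\(\cM\),
the functor \(e\otimes-\) is a coreflection
onto a full subcategory \(e\cM\).

\begin{lemma}\label{open}
  For an upward closed subset \(U\subset P\),
  there is an open idempotent~\(e_{U}\) of \(O(P)_{n}\)
  with the following property:
  For any \(O(P)_{n}\)-module~\(\cM\) in \(\Pr^{\kappa}\),
  the functor \(\cM\to O(U)_{n}\otimes_{O(P)_{n}}\cM\)
  has a fully faithful left adjoint
  that preserves \(\kappa\)-compact objects and has image \(e_{U}\cM\).
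  The formation of~\(e_{U}\) commutes with~\(F\)
  and with restriction to subposets,
  and \(e_{\emptyset}\) is initial.
\end{lemma}

\begin{proof}
  Put \(B=O(P)_{n}\).
  We inductively construct a \(\kappa\)-compact open idempotent~\(e_{U}\)
  such that the restriction \(B\to O(U)_{n}\)
  is identified with \(e_{U}\otimes-\colon B\to e_{U}B\).
  The stated property follows
  by tensoring the adjunction \(e_{U}B\rightleftarrows B\) with~\(\cM\).

  For \(n=1\), we take the functor
  that is a point on~\(U\) and empty elsewhere.
  Given \(e_{U}\) for~\(n\),
  the inclusion \(e_{U}B\to B\)
  is an open idempotent of \(O(P)_{n+1}=\Mod_{B}(\Pr^{\kappa})\).
  It is \(\kappa\)-compact, being a retract of the unit.
  It fixes~\(\cM\) exactly when
  \(\cM\to O(U)_{n}\otimes_{B}\cM\) is an equivalence,
  i.e., when \(\cM\) is a module over the idempotent algebra \(O(U)_{n}\).
  So it has the required property for \(n+1\).
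  The compatibilities are inherited,
  since \(B'\otimes_{B}e_{U}B\simeq e_{U}B'\) for any \(B\)-algebra~\(B'\).
\end{proof}

\subsection{Germs along the club filter}\label{ss:germ}

We say that \(\lambda\) is \emph{adapted} to~\(\kappa\)
if \(\lambda=\mu^{+}\) for a cardinal \(\mu=\mu^{<\kappa}\geq\kappa\).
For example, \((2^{\theta})^{+}\) is adapted to every \(\kappa\leq\theta\).
For the rest of this section, we fix such \(\lambda\) and~\(\mu\).

Let \(I\) be the poset of \(\kappa\)-small subsets of~\(\mu\).
It is \(\lambda\)-small.
For a function~\(h\) from finite sequences in~\(\mu\) to~\(I\),
we say that \(M\in I\) is \emph{\(h\)-closed}
if \(h(t)\subset M\) for every finite sequence~\(t\) in~\(M\).
Let \(\FF\) be the set of subsets of~\(I\)
that contain all \(h\)-closed elements for some~\(h\).
This is the closed unbounded (club) filter.
For \(S\subset I\) and \(i\in\mu\),
we consider the upward closed subset
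\[
  S_{i}=\{M\in S\mid i\in M\}\subset S.
\]
We recall the standard properties of~\(\FF\):

\begin{lemma}\label{club}
  Every \(S\in\FF\) is cofinal in~\(I\), and hence directed.
  The set~\(\FF\) is closed under \(\kappa\)-small intersections
  and under \(S\mapsto S_{i}\).
  Given \(T^{i}\in\FF\) for all \(i\in\mu\),
  there is \(S\in\FF\) satisfying \(S_{i}\subset T^{i}\) for all~\(i\).
\end{lemma}

\begin{proof}
  Any \(M\in I\) can be closed under~\(h\) in countably many steps,
  and the result is \(\kappa\)-small since \(\kappa\) is regular and uncountable.
  For intersections, we take the pointwise union of the functions.
  For~\(S_{i}\), we add~\(i\) to the value at the empty sequence.
  Finally, if \(h_{i}\) witnesses \(T^{i}\in\FF\),
  we take the set of \(h\)-closed elements, where \(h(i,t)=h_{i}(t)\).
\end{proof}

\begin{definition}\label{family}
  A \emph{family}~\(\cM\) of \(n\)-categories over \(T\in\FF\)
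  consists of the following:
  \begin{itemize}
    \item
      for each \(\nu\in\{\kappa,\lambda\}\),
      a system of \(O^{\nu}(P)_{n}\)-modules \(\cM^{\nu}(P)\) in \(n\Pr^{\nu}\)
      indexed by the \(\nu\)-small subsets \(P\subset T\)
      and compatible under base change;
    \item
      a compatible system of linear morphisms
      \(F\cM^{\kappa}(P)\to\cM^{\lambda}(P)\) for \(\kappa\)-small~\(P\).
  \end{itemize}
  For \(S\in\FF\) contained in~\(T\), we form
  \[
    \Gamma_{S}(\cM)
    =G\cM^{\lambda}(S)
    \times_{\varprojlim_{P}G\cM^{\lambda}(P)}
    \varprojlim_{P}\cM^{\kappa}(P),
    \qquad
    \Gamma(\cM)=\varinjlim_{S}\Gamma_{S}(\cM)
  \]
  in \(n\Pr^{\kappa}\).
  Here \(P\) runs over the \(\kappa\)-small subsets of~\(S\),
  and the colimit, taken along restrictions, is \(\kappa\)-filtered.
  We define \(\hG_{S}(\cM)\) and \(\hG(\cM)\)
  by the same formulas without~\(G\),
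  computed in large categories.
\end{definition}

Colimits in \(\hG_{S}(\cM)\) are computed componentwise.
The category \(\abs{\Gamma_{S}(\cM)}\) is its full subcategory
spanned by the \emph{small} sections,
i.e., those whose component in each \(\cM^{\nu}(P)\) is \(\nu\)-compact.
Hence \(\abs{\Gamma(\cM)}\) is a full subcategory of \(\hG(\cM)\).
The following is the heart of this paper:

\begin{proposition}\label{germ}
  The category \(\hG(\cM)\) has \(\lambda\)-small colimits,
  and \(\abs{\Gamma(\cM)}\) is closed under them.
  They are preserved by morphisms of families.
  They are also preserved by any functor out of \(\hG(\cM)\)
  whose restriction to each \(\hG_{S}(\cM)\) preserves colimits.
\end{proposition}

\begin{proof}
  We omit~\(\cM\) from the notation.
  The corresponding claims for finite colimits are clear.
  By~\cite[Propositions~4.4.2.6 and~4.4.2.7]{HTT},
  it remains to treat coproducts indexed by~\(\mu\).

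  The category \(\hG_{S}\) is a module over
  the category of sections of the family \(O^{\nu}(P)_{n}\).
  In the latter,
  the open idempotents~\(e_{P_{i}}\) assemble to an open idempotent~\(e_{i}\).
  The map \(P\mapsto P_{i}\)
  from the \(\kappa\)-small subsets of~\(S\) to those of~\(S_{i}\) is cofinal.
  So Lemma~\ref{open} shows that restriction to~\(S_{i}\)
  inverts \(e_{i}\to\unit\)
  and induces an equivalence \(e_{i}\hG_{S}\simeq\hG_{S_{i}}\),
  under which small sections correspond to small sections.
  In particular,
  \begin{equation}\label{e:support}
    \Map_{S}(x,y)\simeq\Map_{S_{i}}(x,y)
    \qquad\text{for \(x\in e_{i}\hG_{S}\) and \(y\in\hG_{S}\),}
  \end{equation}
  where \(\Map_{S}\) denotes the mapping anima of~\(\hG_{S}\).

  Consider germs~\(x_{i}\) for \(i\in\mu\), defined over \(T^{i}\in\FF\).
  We choose \(S\in\FF\) with \(S_{i}\subset T^{i}\) for all~\(i\).
  We can then represent each germ by an object \(x_{i}\in e_{i}\hG_{S}\).
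  We claim that the germ of \(x=\coprod_{i}x_{i}\in\hG_{S}\)
  is their coproduct.
  Let \(y\) be any germ.
  After shrinking~\(S\), it is defined over~\(S\), and we have
  \[
    \Map_{\hG}(x,y)
    \simeq\varinjlim_{S'\subset S}\prod_{i}\Map_{S'_{i}}(x_{i},y)
    \simeq\varinjlim_{(U^{i}\subset S_{i})_{i}}\prod_{i}\Map_{U^{i}}(x_{i},y)
    \simeq\prod_{i}\Map_{\hG}(x_{i},y),
  \]
  where \(S'\) and~\(U^{i}\) run over~\(\FF\).
  The first equivalence is~\eqref{e:support}.
  The second holds since \(S'\mapsto(S'_{i})_{i}\)
  is a cofinal map of directed posets by Lemma~\ref{club}.
  The third is the distributivity of products
  over filtered colimits in \(\Ani\).
  This proves the claim.
  Both preservation statements follow from this description,
  since a morphism of families induces functors on~\(\hG_{S}\)
  that commute with colimits and with \(e_{i}\otimes-\).

  Finally, suppose that every~\(x_{i}\) is small.
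  The component of~\(x\) in \(\cM^{\lambda}(S)\) is \(\lambda\)-compact,
  as \(\mu<\lambda\).
  For \(\kappa\)-small~\(P\),
  the component of~\(x_{i}\) in \(\cM^{\kappa}(P)\) is initial
  unless \(i\in\bigcup_{M\in P}M\).
  This union is \(\kappa\)-small,
  so the component of~\(x\) is \(\kappa\)-compact.
  Therefore, \(x\) is small.
\end{proof}

\subsection{Split pairs}\label{ss:split}

A \emph{pair} in~\(\X\) consists of
\(\cC\in\X^{\kappa}\), \(\cD\in\X^{\lambda}\),
and a morphism \(\eta\colon\cC\to G\cD\).
It is \emph{free} if \(F\cC\to\cD\) is an equivalence.
By Section~\ref{ss:recog},
pairs form a subcategory of \(\Fun([1],\X^{\kappa})\).
When \(\X=n\Pr\),
we also write~\(\eta\) for the induced colimit-preserving functor \(\cC\to\cD\).

\begin{definition}
  For a pair~\(\eta\), we put
  \[
    Q(\eta)=\varinjlim_{S\in\FF}\Bigl(
      G(\cD[S])\times_{\varprojlim_{P}G(\cD[P])}\varprojlim_{P}\cC[P]
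    \Bigr)\in\X^{\kappa},
  \]
  where \(P\) runs over the \(\kappa\)-small subsets of~\(S\).
\end{definition}

When \(\X=n\Pr\),
this is \(\Gamma\) of the constant family \((\cC[P],\cD[P])\),
and we write \(\hQ(\eta)\) for \(\hG\) of that family.
When \(\X=\PrSp\),
we have \(Q(\eta)_{n}\simeq Q(\eta_{n})\) by Lemma~\ref{const}.

Since \(S\in\FF\) is directed,
the colimit functor \(\Fun(S,\Ani)\to\Ani\)
is a morphism in \(\CAlg(\Pr^{\lambda})\).
By cofinality, these morphisms are compatible with shrinking~\(S\).
They induce morphisms \(\cD[S]\to\cD\).
We thus get a natural factorization
\[
  \cC\xrightarrow{c}Q(\eta)\xrightarrow{g}G\cD
\]
of~\(\eta\),
where \(c\) forms \emph{constant} sections
and \(g\) takes the \emph{generic fiber}.
When \(\X=n\Pr\),
the same formulas give functors
\(c\colon\cC\to\hQ(\eta)\) and \(g\colon\hQ(\eta)\to\cD\).

\begin{theorem}\label{main}
  The object \(Q(\eta)\), the morphism~\(g\),
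  and the morphisms \(Q(\eta)\to Q(\eta')\) induced by morphisms of pairs
  all lie in the image of \(G\colon\X^{\lambda}\to\X^{\kappa}\).
\end{theorem}

\begin{proof}
  Let \(R\in\PrSp^{\kappa}\) be the value of~\(Q\)
  at the free pair on the initial object.
  An object \(x\in\abs{R_{n+1}}\) is represented over some \(T\in\FF\).
  Since \(O^{\nu}(P)_{n+1}\) is the category of \(O^{\nu}(P)_{n}\)-modules,
  a representative is in particular
  a family~\(\cM\) of \(n\)-categories over~\(T\).
  In each of these module categories,
  \(\Hom(\unit,-)\) is the forgetful functor.
  So Lemma~\ref{hom} gives \(\Hom(\unit,x)\simeq\Gamma(\cM)\).
  In the same way,
  a morphism in \(\abs{R_{n+1}}\) acts through a morphism of families.
  Propositions~\ref{germ} and~\ref{recog}
  now show that \(R\) lies in the image of~\(G\).

  Let \(\eta\) be a pair in \(n\Pr\).
  Then \(Q(\eta)\) is an \(R_{n}\)-module.
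  When we fix one variable of the action,
  the resulting functor is induced by a morphism of families,
  namely, tensoring with a small section.
  Hence \(Q(\eta)\) lies in the image
  by Propositions~\ref{germ} and~\ref{subop}\,(2).
  The claims about morphisms
  follow from Propositions~\ref{germ} and~\ref{subop}\,(1).

  For a pair in \(\PrSp\), we apply this to each component.
  The multiplication of \(Q(\eta_{n})\) lies in the image
  for the same reason as the action above.
\end{proof}

Consequently,
\(c\colon\cC\to Q(\eta)\) is again a pair, which we denote by \(Q\eta\).
So \(Q\) is an endofunctor of the category of pairs,
and \(g\colon Q\to\mathrm{id}\) is a natural transformation
that is the identity on sources.

\begin{definition}
  A diagram~\(\eta\) of pairs \emph{splits}
  if the morphism of diagrams \(g\colon Q\eta\to\eta\) has a section~\(\sigma\).
  This applies in particular to single pairs and to morphisms of pairs.
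\end{definition}

\begin{example}
  For the free pair on \(\Ani\in\Pr^{\kappa}\),
  a section must carry the set \(\mu=\coprod_{i}{*}\)
  to \(\coprod_{i}e_{i}\),
  which is the germ of the functor \(M\mapsto M\).
\end{example}

For a pair~\(\eta\) in \((n+1)\Pr\) and \(a,b\in\abs{\cC}\),
let \(\Hom_{\eta}(a,b)\) denote the pair
\(\Hom_{\cC}(a,b)\to G\Hom_{\cD}(\eta a,\eta b)\).

\begin{proposition}\label{split}
  The following diagrams split:
  \begin{enumerate}
    \item
      any diagram of free pairs,
      and any morphism from a free pair to a split pair;
    \item
      the components of a split diagram in \(\PrSp\);
    \item
      the limit cone of a \(\kappa\)-small split diagram;
    \item
      \(\Hom_{\eta}(a,b)\to\Hom_{\eta}(a',b')\)
      for a split pair~\(\eta\)
      and morphisms \(a'\to a\) and \(b\to b'\) in~\(\abs{\cC}\);
    \item
      \(\Hom_{\eta}(a,b)\to\Hom_{\eta'}(fa,fb)\)
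      for a split morphism \(f\colon\eta\to\eta'\)
      and \(a,b\in\abs{\cC}\).
  \end{enumerate}
\end{proposition}

\begin{proof}
  Forming the free pair is left adjoint to taking the source.
  As \(g\) is an equivalence on sources,
  any morphism out of a diagram of free pairs lifts uniquely along~\(g\).
  This gives the first half of~(1).
  It also shows that a splitting of a morphism with free source
  is the same as a splitting of its target.

  The remaining claims hold because \(Q\), together with \(c\) and~\(g\),
  commutes with the operation in question.
  We have seen this for components.
  For \(\kappa\)-small limits,
  we use that tensoring with a dualizable object preserves limits
  and that the colimit over~\(\FF\) is \(\kappa\)-filtered.
  For \(\Hom\),
  Lemmas~\ref{hom} and~\ref{const} give an equivalence
  \(Q\Hom_{\eta}(a,b)\simeq\Hom_{Q\eta}(a,b)\)
  natural in~\(\eta\), \(a\), and~\(b\).
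  It is compatible with \(c\) and~\(g\),
  since the morphism in Lemma~\ref{const}
  is natural in the algebra \(O(P)_{n}\).
\end{proof}

By following the recursion in Definition~\ref{mapping}, we obtain:

\begin{corollary}\label{allsplit}
  If a mapping \(k\)-category~\(\cH\) is defined over~\(\kappa\),
  the pair \(\cH(\kappa)\to G\cH(\lambda)\) splits.
  So does the morphism of pairs
  induced by a structure functor defined over~\(\kappa\).
\end{corollary}

A section agrees with~\(c\) on \(\kappa\)-compact objects of~\(\cC\).
On larger objects, we have the following comparison:

\begin{lemma}\label{epsilon}
  Let \(\eta\) be a pair in \(n\Pr\) with a section~\(\sigma\).
  The equivalence \(\sigma\eta\simeq c\) on~\(\cC_{\kappa}\)
  extends uniquely to a natural transformation
  \(\epsilon\colon\sigma\eta\to c\)
  of functors \(\cC_{\lambda}\to\hQ(\eta)\).
  The transformation \(g\epsilon\) is invertible.
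  For a split morphism \(f\colon\eta\to\eta'\),
  we have \(\hQ(f)\epsilon\simeq\epsilon'f\).
\end{lemma}

\begin{proof}
  Let \(\Phi\) be a functor from~\(\cC_{\lambda}\) to a locally small category
  that preserves \(\lambda\)-small colimits.
  Each presheaf \(\Map(\Phi(-),w)\) is represented
  by an object of \(\Ind_{\lambda}(\cC_{\lambda})=\cC\).
  Since \(\cC_{\kappa}\) is dense in~\(\cC\),
  it follows that \(\Phi\) is left Kan extended from~\(\cC_{\kappa}\).
  By Proposition~\ref{germ},
  this applies to \(\sigma\eta\) and \(\hQ(f)\sigma\eta\),
  which gives the first and the last claim.
  The source and the target of \(g\epsilon\) are both~\(\eta\),
  which preserves colimits,
  and \(g\epsilon\) is invertible on~\(\cC_{\kappa}\).
  Hence it is invertible.
\end{proof}

\section{Mapping categories in low dimensions}\label{s:low}

We prove Theorem~\ref{one} in Section~\ref{ss:one}
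and Theorem~\ref{two} in Section~\ref{ss:two}.
In both cases, the point is to recover information over~\(S\)
from its \(\kappa\)-small subsets.
Whenever we speak of pairs, \(\lambda\) is adapted to~\(\kappa\).

\subsection{Presentability}\label{ss:one}

\begin{proposition}\label{free}
  Every split pair in \(1\Pr\) is free.
\end{proposition}

\begin{proof}
  A poset~\(S\) is the filtered colimit in \(\Cat\)
  of its \(\kappa\)-small subsets.
  By~\eqref{e:pointwise},
  the morphism \(G(\cD[S])\to\varprojlim_{P}G(\cD[P])\)
  is therefore an equivalence, and
  \[
    \abs{Q(\eta)}\simeq\varinjlim_{S}\Fun(S,\abs{\cC})
  \]
  does not depend on~\(\cD\).
  So if \(\phi\) is the morphism from the free pair on~\(\cC\) to~\(\eta\),
  then \(Q\phi\) is an equivalence.
  By Proposition~\ref{split}\,(1), \(\phi\) is a retract of \(Q\phi\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
  The functor \(F\colon\Pr^{\kappa}\to\Pr^{\lambda}\)
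  does not change the underlying category.
  So Corollary~\ref{allsplit} and Proposition~\ref{free} show that
  \(\cH(\kappa)\to\cH(\lambda)\) is an equivalence
  whenever \(\lambda\) is adapted to~\(\kappa\).
  Such cardinals are cofinal.
\end{proof}

\subsection{Limits and right adjoints}\label{ss:two}

In dimension two,
the \(\kappa\)-small subsets of~\(S\)
still control morphisms into constant sections:

\begin{lemma}\label{intoconst}
  Let \(\eta\) be a pair in \(2\Pr\) and \(q\in\hQ(\eta)\).
  \begin{enumerate}
    \item
      The functor \(\Map(q,c(-))\colon\cC\to\Ani\)
      preserves \(\kappa\)-small limits.
    \item
      Let \(f\colon\eta\to\eta'\) be a morphism of pairs,
      and let \(x\) be the image of \(y\in\cC'\)
      under the right adjoint of \(f\colon\cC\to\cC'\).
      Then \(\Map(q,cx)\to\Map(\hQ(f)q,cy)\) is an equivalence.
  \end{enumerate}
\end{lemma}

\begin{proof}
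  We abbreviate \(O(P)_{1}\) to~\(O_{P}\),
  so that \(\cD[P]\simeq\Mod_{O_{P}}(\cD)\).
  For \(z,w\in\cD\) and any \(P\subset S\),
  dualizability and~\eqref{e:pointwise} give
  \[
    \Map_{\cD}(z,O_{P}\otimes w)
    \simeq\abs{\Hom_{\cD}(z,w)[P]}^{\simeq}
    \simeq\Map_{\Cat}(P,\abs{\Hom_{\cD}(z,w)}).
  \]
  Hence \(O_{S}\otimes w\) is the limit of \(O_{P}\otimes w\)
  over the \(\kappa\)-small \(P\subset S\),
  in~\(\cD\) and therefore in \(\cD[S]\).
  By adjunction, for any \(m\in\cD[S]\), the map
  \[
    \Map_{\cD[S]}(m,O_{S}\otimes w)
    \to\varprojlim_{P}\Map_{\cD[P]}(m\rvert_{P},O_{P}\otimes w)
  \]
  is an equivalence.
  Writing~\(q_{P}\) for the component in \(\cC[P]\)
  of a representative of~\(q\),
  we conclude that
  \[
    \Map(q,cx)\simeq
    \varinjlim_{S}\varprojlim_{P}\Map_{\cC[P]}(q_{P},O_{P}\otimes x)
  \]
  for any \(x\in\cC\).
  This implies~(1),
  since \(O_{P}\) is dualizable in \(\Pr^{\kappa}\)
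  and the colimit is \(\kappa\)-filtered.

  For~(2), it now suffices to show that
  \[
    \Map_{\cC[P]}(m,O_{P}\otimes x)\to\Map_{\cC'[P]}(fm,O_{P}\otimes y)
  \]
  is an equivalence for any \(m\in\cC[P]\).
  By taking colimits, we may assume that \(m=O_{P}\otimes w\) with \(w\in\cC\).
  The map is then the adjunction equivalence
  \(\Map_{\cC}(O_{P}^{\vee}\otimes w,x)
  \simeq\Map_{\cC'}(f(O_{P}^{\vee}\otimes w),y)\).
\end{proof}

\begin{proposition}\label{exact}
  Let \(\eta\colon\cC\to\cD\) be a split pair in \(2\Pr\).
  \begin{enumerate}
    \item
      The functor~\(\eta\) preserves
      every \(\kappa\)-small limit cone of~\(\cC\)
      that lies in~\(\cC_{\lambda}\).
    \item
      In the situation of Lemma~\ref{intoconst}\,(2),
      suppose that \(f\) splits
      and that \(x\) and~\(y\) are \(\lambda\)-compact.
      Then \(\Map_{\cD}(z,\eta x)\to\Map_{\cD'}(fz,\eta'y)\)
      is an equivalence for any \(z\in\cD\).
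  \end{enumerate}
\end{proposition}

\begin{proof}
  In both cases, it suffices to test against \(z\in\cD_{\lambda}\).
  For \(x\in\cC_{\lambda}\), consider
  \[
    \Map_{\cD}(z,\eta x)\to\Map(\sigma z,cx)\to\Map_{\cD}(z,\eta x),
  \]
  where the first map applies~\(\sigma\) and composes with~\(\epsilon_{x}\)
  and the second applies~\(g\).
  These are natural in~\(x\),
  and their composite is an equivalence by Lemma~\ref{epsilon}.
  So \(\Map_{\cD}(z,\eta(-))\) is a retract of \(\Map(\sigma z,c(-))\)
  on~\(\cC_{\lambda}\),
  and (1) follows from Lemma~\ref{intoconst}\,(1).

  For~(2),
  as \(\sigma\), \(\epsilon\), and~\(g\) are compatible with~\(f\),
  we have a homotopy commutative diagram
  \[
    \begin{tikzcd}
      \Map_{\cD}(z,\eta x)\ar[r]\ar[d]&
      \Map(\sigma z,cx)\ar[r]\ar[d]&
      \Map_{\cD}(z,\eta x)\ar[d]\\
      \Map_{\cD'}(fz,\eta'y)\ar[r]&
      \Map(\sigma'fz,cy)\ar[r]&
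      \Map_{\cD'}(fz,\eta'y)
    \end{tikzcd}
  \]
  whose rows compose to equivalences.
  The middle vertical arrow is invertible by Lemma~\ref{intoconst}\,(2).
  The outer one thus has both a left and a right inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
  Suppose that \(\cH\) is defined over~\(\kappa\).
  A given \(\kappa\)-small limit cone in \(\cH(\kappa)\)
  consists of \(\lambda\)-compact objects for all large~\(\lambda\).
  By Corollary~\ref{allsplit} and Proposition~\ref{exact}\,(1),
  it remains a limit cone in \(\cH(\lambda)\)
  for all large adapted~\(\lambda\).
  Small limits of animas commute with the colimit over all~\(\lambda\),
  so it is a limit cone in~\(\cH\).
  Every small diagram in~\(\cH\)
  comes from a \(\kappa\)-small diagram in some \(\cH(\kappa)\).
  Hence \(\cH\) has small limits.

  Let \(f\colon\cH\to\cH'\) be a structure functor defined over~\(\kappa\),
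  and let \(x\) be the value of the right adjoint of \(f(\kappa)\)
  at \(y\in\cH'(\kappa)\).
  Proposition~\ref{exact}\,(2) similarly gives
  \(\Map_{\cH}(z,x)\simeq\Map_{\cH'}(fz,y)\) for all \(z\in\cH\).
  Every object of~\(\cH'\) comes from some \(\cH'(\kappa)\),
  so the right adjoint exists and is computed as claimed.
\end{proof}

The limits missing from \(2\Pr\) behave in the same way:

\begin{corollary}\label{limlim}
  Let \(\cH\) be the limit in large categories
  of a small diagram \((\cC_{j})_{j}\) in \(2\Pr\).
  Then \(\cH\) has small limits,
  and each projection \(\cH\to\cC_{j}\) has a right adjoint.
\end{corollary}

\begin{proof}
  The category~\(\cH\) underlies the tower
  \(\cH(\lambda)=\varprojlim_{j}\cC_{j}(\lambda)\),
  where the limit is taken in \(2\Pr^{\lambda}\).
  For large~\(\kappa\),
  the projections induce split morphisms of pairs
  by (1) and~(3) of Proposition~\ref{split}.
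  So the previous proof applies.
\end{proof}

\section{Reflection in all dimensions}\label{s:high}

We prove Theorem~\ref{reflect} and draw consequences in Section~\ref{ss:ls}.
The example for Theorem~\ref{countable} is in Section~\ref{ss:countable}.

\subsection{The L\"owenheim--Skolem theorem}\label{ss:ls}

For \(\lambda\) adapted to~\(\kappa\),
we consider the reduced power
\[
  \Pi Z=\varinjlim_{S\in\FF}\prod_{M\in S}Z
\]
of an anima, a category, or a categorical spectrum~\(Z\).
The functor~\(\Pi\) preserves \(\kappa\)-small limits.
Taking the components at singletons \(P=\{M\}\)
gives a natural map from \(Q(\eta)\) or \(\hQ(\eta)\)
to the reduced power of~\(\cC\).
Its composite with~\(c\) is the diagonal.

\begin{lemma}\label{transfer}
  Let \((Z_{\lambda})_{\lambda\geq\kappa}\) be a direct system of animas.
  Suppose that for arbitrarily large adapted~\(\lambda\),
  the diagonal \(Z_{\kappa}\to\Pi Z_{\kappa}\)
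  factors through \(Z_{\kappa}\to Z_{\lambda}\).
  If \(\varinjlim_{\lambda}Z_{\lambda}\) is nonempty
  (resp.\ contractible), so is~\(Z_{\kappa}\).
\end{lemma}

\begin{proof}
  Consider a map \(\partial\Delta^{m}\to Z_{\kappa}\) with \(m\geq0\)
  that extends over~\(\Delta^{m}\) in the colimit.
  It then extends in some~\(Z_{\lambda}\) as in the statement,
  hence in \(\Pi Z_{\kappa}\),
  and hence in \(\prod_{M\in S}Z_{\kappa}\) for some \(S\in\FF\).
  As \(S\) is nonempty, it extends in~\(Z_{\kappa}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reflect}]
  Let \(\lambda\) be adapted to~\(\kappa\).
  We claim that there is a factorization
  \begin{equation}\label{e:factor}
    \Map_{\cH(\kappa)}(a,y)\to\Map_{\cH(\lambda)}(a,y)
    \to\Pi\Map_{\cH(\kappa)}(a,y)
  \end{equation}
  of the diagonal that is natural in
  \(a\in\cH(\kappa)_{\kappa}\) and \(y\in\cH(\kappa)_{\lambda}\).
  If \(\cH\) is a mapping category,
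  we choose a section~\(\sigma\) by Corollary~\ref{allsplit}.
  Since \(\epsilon_{a}\) is invertible, we can take
  \[
    \Map(\eta a,\eta y)\xrightarrow{\sigma}
    \Map(\sigma\eta a,\sigma\eta y)\xrightarrow{\epsilon}
    \Map(ca,cy)\to\Pi\Map(a,y).
  \]
  This restricts to the diagonal by the naturality of~\(\epsilon\).
  If \(\cH=\PrSp\),
  Proposition~\ref{split}\,(1) gives a natural factorization
  \(y\to GFy\to\Pi y\) of the diagonal,
  and we apply \(\Map(a,-)\).

  For~(2),
  let \(Z_{\lambda}\) be the anima of fillers in \(\cH(\lambda)\).
  It is a fiber of
  \[
    \Map(b,x)\to\Map(a,x)\times_{\Map(a,y)}\Map(b,y).
  \]
  Once \(x\) and~\(y\) are \(\lambda\)-compact,
  \eqref{e:factor} provides the factorization
  required in Lemma~\ref{transfer}.
  So \(Z_{\kappa}\) is nonempty.

  For~(1),
  consider a \(\kappa\)-small cone \((y\to y_{j})_{j}\) in \(\cH(\kappa)\)
  that becomes a limit cone in~\(\cH\).
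  Fix a \(\kappa\)-compact object~\(a\)
  and a point of \(\varprojlim_{j}\Map_{\cH(\kappa)}(a,y_{j})\).
  Let \(Z_{\lambda}\) be the corresponding fiber of
  \[
    \Map_{\cH(\lambda)}(a,y)\to\varprojlim_{j}\Map_{\cH(\lambda)}(a,y_{j}).
  \]
  As \(\Pi\) preserves \(\kappa\)-small limits,
  Lemma~\ref{transfer} applies again
  and shows that \(Z_{\kappa}\) is contractible.
  So the cone is a limit cone in \(\cH(\kappa)\).
  Conservativity is the case of a diagram indexed by a point.

  The last assertion is the case where
  \(\cH\) is the unit presentable \((n+1)\)-category.
\end{proof}

Thus a limit or an adjoint can only exist for the obvious reason:

\begin{corollary}\label{criterion}
  Let \(\cH\) be a mapping \(k\)-category,
  e.g., a presentable \(k\)-category.
  \begin{enumerate}
    \item
      A small diagram in~\(\cH\) has a limit
      if and only if
      its limit in \(\cH(\kappa)\) is preserved by \(\cH(\kappa)\to\cH(\lambda)\)
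      for all large \(\kappa\leq\lambda\).
    \item
      A structure functor \(f\colon\cH\to\cH'\) has a right adjoint
      if and only if for each \(y\in\cH'\),
      the comparison morphism \(f(\kappa)^{R}(y)\to f(\lambda)^{R}(y)\)
      in \(\cH(\lambda)\) is invertible for all large \(\kappa\leq\lambda\).
  \end{enumerate}
\end{corollary}

\begin{proof}
  The ``if'' directions follow by taking the colimit over~\(\lambda\).
  A small limit cone in~\(\cH\)
  comes from a \(\kappa\)-small cone in \(\cH(\kappa)\),
  compatibly for all large~\(\kappa\).
  These are limit cones by Theorem~\ref{reflect}, which proves~(1).

  For~(2), let \(fx\to y\) be the counit.
  For all large~\(\kappa\),
  it comes from \(\kappa\)-compact objects
  of \(\cH(\kappa)\) and \(\cH'(\kappa)\).
  Given \(a\in\abs{\cH(\kappa)}\) and \(fa\to y\),
  let \(Z_{\lambda}\) be the corresponding fiber of
  \(\Map_{\cH(\lambda)}(a,x)\to\Map_{\cH'(\lambda)}(fa,y)\).
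  By Corollary~\ref{allsplit},
  the diagonal \(\abs{f(\kappa)}\to\Pi\abs{f(\kappa)}\)
  factors through \(\abs{f(\lambda)}\) in \(\Fun([1],\Cat)\)
  for adapted~\(\lambda\).
  So \(Z_{\kappa}\) is contractible by Lemma~\ref{transfer},
  and \(x\simeq f(\kappa)^{R}(y)\).
\end{proof}

\begin{corollary}\label{pic}
  Let \(\cC\in\CAlg(n\Pr^{\kappa})\).
  If two \(\kappa\)-compact objects of~\(\cC\)
  become equivalent in \(\varinjlim_{\lambda}\cC(\lambda)\),
  they are equivalent in~\(\cC\).
  If a \(\kappa\)-compact object becomes dualizable or invertible,
  it is so in~\(\cC\).
  In particular,
  the Picard group of \(n\Pr^{\kappa}\) injects into that of \(n\Pr\).
\end{corollary}

\begin{proof}
  Each hypothesis is witnessed by finitely many
  objects, morphisms, and homotopies
  in \(\abs{\cC(\lambda)}\) for some adapted~\(\lambda\).
  Regarding~\(\cC\) as a categorical spectrum
  and splitting the free pair on it,
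  we get a symmetric monoidal functor
  \(\abs{\cC(\lambda)}\to\Pi\abs{\cC}\) that extends the diagonal.
  The images of the witnesses are defined over some \(S\in\FF\),
  and we evaluate them at any \(M\in S\).
  For the last claim,
  note that invertible objects are \(\kappa\)-compact.
\end{proof}

\begin{remark}
  For modules in \(\Pr\) over an object of \(\CAlg(\Pr^{\kappa})\),
  Ramzi~\cite{Ramzi} showed that
  dualizability even implies \(\kappa\)-compact generation.
  We do not know whether
  the map of Picard groups in Corollary~\ref{pic}
  is surjective for all~\(n\).
\end{remark}

\subsection{The countable cutoff}\label{ss:countable}

For \(\kappa=\aleph_{0}\),
Lemma~\ref{club} fails,
and raising the cutoff makes the Eilenberg swindle available.

\begin{proof}[Proof of Theorem~\ref{countable}]
  Let \(L\in\Pr^{\aleph_{0}}\) be the coequalizer
  of the endomorphisms \(x\mapsto x\) and \(x\mapsto x\amalg x\) of \(\Ani\).
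  It is a compact object.
  For a regular cardinal~\(\nu\),
  let \(\cC(\nu)\) be the cofiber
  of \(L\otimes-\colon\Pr^{\nu}\to\Pr^{\nu}\) in \(2\Pr^{\nu}\).
  Since the change of cardinal preserves colimits,
  \(\cC(\nu)\) is the image of \(\cC(\aleph_{0})\).

  The underlying category of this cofiber
  is the kernel of the right adjoint of \(L\otimes-\).
  So it consists of those \(\cE\in\Pr^{\nu}\)
  for which the category of objects \(x\in\cE_{\nu}\)
  equipped with an equivalence \(x\simeq x\amalg x\)
  is equivalent to a point.
  A compact anima has finitely many components,
  so \(\cE=\Ani\) qualifies when \(\nu=\aleph_{0}\).
  Hence \(\cC(\aleph_{0})\neq0\).
  Suppose that \(\cE\) qualifies when \(\nu=\aleph_{1}\).
  For any \(y\in\cE_{\aleph_{1}}\),
  the countably infinite coproduct of copies of~\(y\)
  admits such an equivalence,
  so it is initial.
  Its retract~\(y\) is then initial as well.
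  Hence \(\cE=0\) and \(\cC(\aleph_{1})=0\).

  Finally,
  \(\cC(\aleph_{0})\) is the localization of \(\Pr^{\aleph_{0}}\)
  at the morphisms \(0\to L\otimes V\) for compact~\(V\).
  This is compatible with the tensor product,
  so \(\cC(\aleph_{0})\) belongs to \(\CAlg(2\Pr^{\aleph_{0}})\).
  The associated categorical spectrum
  and its components in degrees \(n\geq2\)
  are the desired examples.
\end{proof}

\begin{remark}
  This example also shows that \(\kappa\) must be uncountable
  in~\cite[Theorem~3.9]{Aoki},
  according to which \(\cC\to\cC(\lambda)\) is a monomorphism
  for \(\cC\in2\Pr^{\kappa}\).
  This does not affect Theorem~\ref{aoki}.
\end{remark}

\end{document}
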